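# Two-counter machines without encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-counter machines are Turing-complete only up to an encoding. They can map $2^n$ to $2^{f(n)}$ for every computable $f$, but they cannot square their input or test it for primality. We determine exactly what they compute when nothing is encoded, for both deterministic and nondeterministic machines. In both cases, pumping along arithmetic progressions is the only obstruction besides computability. It follows that a deterministic two-counter machine can convert $2^n$ into $n$, so Minsky's theorem needs no output encoding. Every computable function can be computed with no encoding on a set of inputs of density at least $1-\varepsilon$. Nondeterministic two-counter machines accept and generate all recursively enumerable sets. We also refute a conjecture of De Biasi and Yakaryılmaz.

## 1 Introduction

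A counter machine (CM) is a finite automaton with counters that hold natural numbers and can be incremented, decremented and tested for zero. With one counter, the relation between input and output is semilinear. With three counters, every partial computable function of one argument can be computed.

Two counters lie in between. Minsky [10, 11] showed that for every partial computable $f$, some deterministic 2-CM maps $2^n$ to $2^{f(n)}$. Some encoding is necessary: by work of Barzdin, Schroeppel and Yao, no such machine maps $n$ to $2^n$ or to $n^2$ [1, 2, 13]. Ibarra and Trân [7] showed that none recognizes the primes or the squares.

Jaros, Kamiński, Kądziołka and Lasota [8] recently proved that reachability is decidable for *symmetric* 2-CMs, and asked whether their reachability relations are semilinear. They analyse a run by cutting it at its zero-tests. This paper asks what the reachability relations of *unrestricted* 2-CMs are. Cutting runs in the same way yields a simple pumping property, and we prove that it characterizes the model.

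**Rays and rules.** Fix a base $b\ge2$. A positive integer is *smooth* if it divides a power of $b$. A *$b$-ray* is a set
$$\{(n+Mk,\ m+M'k)\mid k\in\mathbb N\},\qquad n,m\in\mathbb N,\quad M,M'\text{ smooth},$$
represented by the tuple $(n,M,m,M')$. For a partial function $f$, such a tuple can also express a *$b$-rule at $n$*, of one of two kinds:

- an *output rule* asserts that $f(n+Mk)=m+M'k$ for all $k\in\mathbb N$;
- a *reduction to $m$* asserts that $f(n+Mk)\simeq f(m+M'k)$ for all $k\in\mathbb N$.

Here $\simeq$ means that the two sides are equal or both undefined. We write r.e. for recursively enumerable.

**Contribution.** Throughout, input and output are the plain contents of the first counter. Our main result describes the deterministic machines.

**Theorem 1.** *A partial function $f$ on $\mathbb N$ is computed by a deterministic 2-CM if and only if there are a base $b$, a finite set $C\subseteq\mathbb N$, and an r.e. set of $b$-rules true of $f$, such that*

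- *there is a rule at every $n\in\operatorname{dom}f$, and*
- *all reductions are to elements of $C$.*

The second result describes the nondeterministic ones.

**Theorem 2.** *A relation $R\subseteq\mathbb N\times\mathbb N$ is computed by a 2-CM if and only if, for some base $b$, it is the union of an r.e. set of $b$-rays and finitely many products $A\times B$ of r.e. sets.*

Taking $R=A\times\{0\}$ or $R=\{0\}\times A$ shows that every r.e. set is accepted, and is generated, by a nondeterministic 2-CM.

For decision problems, Theorem 1 becomes a Myhill–Nerode theorem. Given $A\subseteq\mathbb N$ and $b$, write $n\sim m$ if there are smooth $M,M'$ with
$$n+Mk\in A\iff m+M'k\in A\qquad\text{for all }k\in\mathbb N. \tag{1}$$
This is an equivalence relation, because $M$ and $M'$ may be multiplied by a common smooth factor.

**Corollary 3.** *A set $A$ is decided by a deterministic 2-CM if and only if $\sim$ has effectively finite index for some base. That is, there are a finite set $C$ and an algorithm that, given $n$, finds $m\in C$ and smooth $M,M'$ satisfying (1).*

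We can also say exactly which encodings restore universality. An *encoding* is a computable injection $\mathrm{enc}:\mathbb N\to\mathbb N$.

- It is *universal* if for every partial computable $f$, some deterministic 2-CM computes a function $F$ with $F(\mathrm{enc}(n))\simeq f(n)$ for all $n$. The output is not encoded.
- It is *self-delimiting* if there are a base $b$ and a computable function $K$ such that, for all but finitely many $n$, no other codeword is congruent to $\mathrm{enc}(n)$ modulo $b^{K(n)}$.

**Corollary 4.**

1. *An encoding is universal if and only if it is self-delimiting.*
2. *Some deterministic 2-CM maps $2^n$ to $n$ for all $n$.*
3. *For every $\varepsilon>0$ there is a decidable set $U$ such that every partial computable function agrees on $U$ with one computed by a deterministic 2-CM, and for every $X$ the set $U$ misses at most $\varepsilon X$ numbers up to $X$. No set of density $1$ has the former property.*

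To our knowledge, the question answered in item 2 goes back to Schroeppel's 1972 memo [13] and has been open since.

**Corollary 5.** *Every Boolean combination of automatic sets, in arbitrary and possibly different bases, is decided by a deterministic 2-CM. Nevertheless, the sets decided by deterministic 2-CMs are not closed under union.*

De Biasi and Yakaryılmaz [5, Sect. 3.4] conjectured that no deterministic 2-CM decides whether the binary and ternary expansions of its input have lengths of equal parity. Corollary 5 refutes this.

**Open questions.** Our machines are extremely slow, and we claim no time bounds. What is the cost of converting $2^n$ into $n$? Is there a small explicit machine that does it? It would also be interesting to have an analogue of Theorem 1 for reversible machines.

**Outline.** Section 2 fixes the model. Section 3 derives Theorems 1 and 2 from two lemmas. The first is the pumping property, proved in Section 4. The second says that every function made of an r.e. set of rays can be computed. Section 5 reduces it to a table lookup lemma and a routing lemma, which are proved in Sections 6 and 7 and form the core of the paper. Section 8 proves the corollaries.

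**Related research.** The necessity of our conditions rests on known ideas. Pumping along progressions underlies the impossibility proofs of [13], and Ibarra and Trân [7] exploit inputs whose runs merge. To cover nondeterminism we use the decomposition of [8] and the semilinearity of reachability in two-dimensional vector addition systems [9, 3]. Viewing two counters as one register, with further counters stored in its exponents, is classical [11, 13, 4].

The new part is sufficiency. It requires a machine that reads the digits of its only register without destroying them, and then rewrites the register as any algorithm prescribes. For efficient computation with three counters see [12], and for the role of encodings in comparing models see [6].

## 2 Two-counter machines

We use the syntax of [8]. A *2-CM* $\mathcal M$ has finitely many states, including $q_{\rm in}$ and $q_{\rm out}$, and finitely many transitions. Each transition carries an instruction $\mathbf{update}(\mathbf w)$ with $\mathbf w\in\mathbb Z^2$, or $\textbf{zero-test}(i)$ with $i\in\{1,2\}$. A configuration $q(\mathbf x)$ consists of a state and a vector $\mathbf x\in\mathbb N^2$. An update adds $\mathbf w$, provided the result is nonnegative. A zero-test requires counter $i$ to be $0$ and changes neither counter.

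The machine *computes* the relation
$$R_{\mathcal M}=\{(n,m)\mid q_{\rm in}(n,0)\to^*q_{\rm out}(m,0)\}.$$
It is *deterministic* if every configuration has at most one successor and those in state $q_{\rm out}$ have none. Then $R_{\mathcal M}$ is a partial function. It *decides* a set if it computes its characteristic function.

Classical Minsky machines are deterministic in this sense, and all deterministic machines we construct are Minsky machines. Theorem 1 therefore holds for either syntax.

The relations computed by 2-CMs are closed under union, by an initial choice. They are closed under composition, by joining two machines with a zero-test of counter 2. They are closed under converse, by reversing all transitions and negating the updates.

**Register programs.** A *register program* has finite control and one register $x\in\mathbb N$. It may add, subtract, multiply by, and exactly divide by constants. It may also branch on $x=c$ and on $c\mid x$, for constants $c$. A Minsky machine performs each of these operations with its second counter zero before and after [11, 13]. So it suffices to construct register programs.

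**Fact 6.** *Let $\rho,\rho',\rho''>1$ be pairwise coprime and let $F$ be computable. Some register program turns $B\rho^u$ into $B\rho^{F(u)}$, for all $u$ and all $B\ge1$ coprime to $\rho\rho'\rho''$.*

Indeed, the exponents of $\rho,\rho',\rho''$ act as three counters. These suffice to convert $u$ into $2^u$, run Minsky's machine for $F$, and convert $2^{F(u)}$ into $F(u)$.

We write $\mathrm{val}_p(x)$ for the exponent of a prime $p$ in a nonzero integer $x$.

## 3 Outline of the characterization proofs

Both theorems follow from the next two lemmas. Let $\mathbf e_1,\mathbf e_2$ be the unit vectors.

**Lemma 7 (Ray pumping).** *For every 2-CM $\mathcal M$ there are a base $b$ and a bound $H$ such that, from any run $q_{\rm in}(n,0)\to^*q_{\rm out}(m,0)$, one can compute one of the following:*

- *(a) a $b$-ray $(n,M,m,M')$ contained in $R_{\mathcal M}$;*
- *(b) a configuration $q(c\,\mathbf e_i)$ on the run with $c\le H$, a smooth $M$, and a number $M'$ that is smooth or zero, such that for all $k\in\mathbb N$,*
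$$q_{\rm in}(n+Mk,0)\to^*q\big((c+M'k)\,\mathbf e_i\big).$$

**Lemma 8 (Unions of rays).** *If the graph of a partial function is the union of an r.e. set of $b$-rays, then the function is computed by a register program.*

**Proof of Theorem 1.** *Necessity.* Run the machine on all inputs in parallel, and apply Lemma 7 to the run of each $n\in\operatorname{dom}f$. Case (a) gives an output rule at $n$.

In case (b), let the *type* of $n$ consist of $q,i,c$ and the truth value of $M'=0$. There are finitely many types. For each type that occurs, fix one input $n_0$ of this type, with its numbers $M_0,M_0'$. Let $C$ be the set of these inputs.

Let $n$ have the type of $n_0$. If $M'\neq0$, the inputs $n+MM_0'k$ and $n_0+M_0M'k$ lead to the same configuration. If $M'=0$, the inputs $n+Mk$ and $n_0+M_0k$ do. By determinism, either case gives a true reduction to $n_0$.

*Sufficiency.* We may assume that $b$ is even and $0\in C$. Put $c^*=\max C$. We first select rules that apply to disjoint residue classes.

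Enumerate the rules. Discard a rule $(n,M,m,M')$ if $n\in C$ or if $n$ lies in a class selected earlier. Otherwise choose a power $N$ of $b$ divisible by $M$, by $b^{\,n+c^*+1}$, and by all earlier moduli. Select the rule $(n,N,m,N')$ of the same kind, where $N'=M'N/M$, with the class $n+N\mathbb N$. This rule is still true, and
$$N>n,\qquad N>2c^*,\qquad \mathrm{val}_p(N)>\mathrm{val}_p(n-c)\quad\text{for all }c\in C\text{ and primes }p\mid b. \tag{2}$$
The selected classes are disjoint and cover $\operatorname{dom}f\setminus C$.

For a selected rule, define $g(n+Nk)=2(m+N'k)$ if it is an output rule, and $g(n+Nk)=2(m+N'k)+1$ if it is a reduction. By Lemma 8, a register program computes $g$. The program for $f$ repeats two steps:

1. If $x\in C$, output the hard-wired value $f(x)$, or diverge if it is undefined.
2. Replace $x$ by $\lfloor g(x)/2\rfloor$, and halt if $g(x)$ was even.

Reductions preserve the value of $f$, including undefinedness, so any output is correct. On an input in $\operatorname{dom}f$, every evaluation of $g$ terminates. It remains to exclude an infinite sequence of reductions.

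Suppose one reduction turns $n_1+N_1k_1$ into $x=c+N_1'k_1$ with $c\in C$, and the next one applies to $x=n_2+N_2k_2$. Since $x\notin C$, we have $k_1\ge1$. Also $N_1'k_1=(n_2-c)+N_2k_2$, so (2) gives
$$\mathrm{val}_p(N_1')\le \mathrm{val}_p(n_2-c)<\mathrm{val}_p(N_2)\qquad\text{for all primes }p\mid b.$$
As $N_1'$ is smooth, it is a proper divisor of $N_2$. Hence
$$k_2\le\frac{c+N_1'k_1}{N_2}<\frac12+\frac{k_1}2\le k_1 .$$
The parameter $k$ strictly decreases, so the program halts. ∎

**Proof of Theorem 2.** *Necessity.* Apply Lemma 7 to all runs. Case (a) yields an r.e. set of rays inside $R_{\mathcal M}$. For each of the finitely many configurations $\kappa=q(c\,\mathbf e_i)$ with $c\le H$, let $A_\kappa$ be the set of inputs from which $\kappa$ is reachable, and $B_\kappa$ the set of outputs reachable from $\kappa$. These sets are r.e. The products $A_\kappa\times B_\kappa$ lie inside $R_{\mathcal M}$ and cover case (b).

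*Sufficiency.* Let $(n_i,M_i,m_i,M_i')$ be the $i$-th enumerated ray. Every number has at most one representation as $b^i(bx+1)$, so
$$g\Big(b^i\big(b(n_i+M_ik)+1\big)\Big)=m_i+M_i'k$$
defines a partial function. Lemma 8 applies to it. Replace the input $x$ by $bx+1$, multiply by $b$ a nondeterministic number of times, and apply $g$. This computes the union of the rays.

Now let $B$ be r.e. Testing that the input is $0$ and then applying the union of the rays $(0,1,m,1)$, for $m\in B$, computes $\{0\}\times B$. Converse and composition give every product $A\times B$ of r.e. sets. Closure under union completes the proof. ∎

## 4 Ray pumping: Proof of Lemma 7

Cut a run at its zero-tests into *segments*, which consist of updates only. Each segment leads from some $q(a\,\mathbf e_i)$ to some $q'(a'\mathbf e_{i'})$. Here $i$ and $i'$ are the counters left untested by the adjacent zero-tests, and we take counter $1$ at both ends of the run.

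For fixed $q,i,q',i'$, the pairs $(a,a')$ connected by updates form a *segment relation*. The reachability relation of a 2-CM without zero-tests is semilinear [9, 3], and so is each segment relation. Fix a representation of each as a finite union of linear sets. Let $H$ bound all entries of their base vectors.

For each of these linear sets, let $(P,P')\in\mathbb N^2$ be the sum of its periods. If the set contains $(a,a')$, then it contains $(a+Pk,\,a'+P'k)$ for all $k$. Moreover, $a>H$ implies $P>0$, and $a'>H$ implies $P'>0$. Let $b\ge2$ be a common multiple of all nonzero numbers $P,P'$.

A run gives values $a_0=n,a_1,\dots,a_r=m$, where the $s$-th segment realizes $(a_{s-1},a_s)$. Choose a linear set of its segment relation containing this pair, with period sum $(P_s,P_s')$. Let $t$ be the least index with $a_t\le H$, or $t=r$ if there is none. Put
$$M_s=P_1'\cdots P_s'\cdot P_{s+1}\cdots P_t\qquad(0\le s\le t).$$
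Each pair $(M_{s-1},M_s)$ is a nonnegative integer multiple of $(P_s,P_s')$. Hence the values $a_s+M_sk$, for $s\le t$, are realized by segments joined by the original zero-tests.

The number $M=M_0$ is smooth. If $a_t>H$, then $t=r$ and $M'=M_t$ is smooth, which is case (a). Otherwise $M'=M_t$ is smooth or zero, which is case (b). ∎

## 5 Computing unions of rays: Proof of Lemma 8

Fix $b\ge2$. The program will change its register by small moves, and before each move it will look up what to do in an infinite table.

A *table* is an r.e. list of pairwise disjoint residue classes of $\mathbb N$, each modulo a power of $b$. Each class carries a label from a fixed finite set.

**Lemma 9 (Table lookup).** *For every table there is a register program that, started with $x$, behaves as follows. If $x$ lies in a listed class, it halts with $x$ in the register and the label of that class in its control state. Otherwise it diverges.*

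Only finitely much information survives between lookups. The register itself must therefore tell the program which computation it is performing. So different computations must pass through disjoint residue classes. The next definitions serve to arrange this.

**Walks.** A *move* is one of the maps
$$x\mapsto x+1,\qquad x\mapsto x-1,\qquad x\mapsto dx,\qquad x\mapsto x/d,$$
where $d>1$ divides $b$. Their *factors* are $1,1,d,1/d$.

A *walk* $\pi$ consists of a starting number and a sequence of $r=|\pi|$ moves, such that all resulting *points* $x_0,\dots,x_r$ lie in $\mathbb N$. Its *$t$-th factor* $\mu_t$ is the product of the factors of the first $t$ moves, and its *slope* is $\mu_r$. Both $b^r\mu_t$ and $b^r/\mu_t$ are integers.

If $w\in\mathbb N$ and all $\mu_tw$ are integers, the same moves form a walk from $x_0+w$. This is the *shift* $\pi+w$, and its points are $x_t+\mu_tw$. For a power $P$ of $b$, let $[\pi]_P$ be the set of natural numbers congruent modulo $P$ to a point of $\pi$.

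**Roads.** Call $O\subseteq\mathbb N$ *periodic* if it is a union of residue classes modulo a power of $b$, called a period of $O$. A *road around $O$* is a walk $\sigma$ of slope $1$ from $0$ to a power $W$ of $b$, such that every shift $\sigma+kW$, for $k\in\mathbb N$, is defined and avoids $O$. This property is decidable, since only $k$ below the period need be checked. The single move from $0$ to $1$ is a road around $\emptyset$.

**Lemma 10 (Routing).** *Let $O$ be a periodic set with a road around it. Let $u,v\ge1$ be integers and $\lambda$ a quotient of smooth numbers. Then there are $i,j\in\mathbb N$, a walk $\pi$, and a power $P$ of $b$ such that:*

1. *$\pi$ leads from $b^iu$ to $b^jv$ and has slope $\lambda b^{j-i}$;*
2. *the points of $\pi$ are pairwise incongruent modulo $P$, and $[\pi]_P\cap O=\emptyset$;*
3. *there is a road around $O\cup[\pi]_P$.*

These objects, including the new road, can be found by exhaustive search.

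**Proof of Lemma 8.** Let $g$ be the function. Enumerate all points $(n,m)$ of its graph, each with the steps $M,M'$ of a ray through it. With $\lambda=M'/M$, we have
$$g(n+w)=m+\lambda w\qquad\text{for all }w\in M\mathbb N. \tag{3}$$

We build a *climbing table* and a *routing table*. We also maintain a list of disjoint *source classes*, initially empty, and a periodic set $O$ with a road around it, initially $O=\emptyset$.

Skip the point $(n,m)$ if $n$ already lies in a source class. Otherwise apply Lemma 10 to $u=bn+1$, $v=bm+1$ and $\lambda$, obtaining $i,j,\pi,P$. Choose a power $N>n$ of $b$ divisible by $M$, by $Pb^{|\pi|}$, and by the moduli of all earlier source classes. Then do the following.

- Add the source class $n+N\mathbb N$. It is disjoint from the earlier ones.
- For $0\le a\le i$, add the class of $b^au$ modulo $b^{a+1}N$ to the climbing table. Label it *up* if $a<i$, and *go* if $a=i$.
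- For every point of $\pi$, add its class modulo $P$ to the routing table. Label it with the next move of $\pi$, or with *stop* at the last point.
- Replace $O$ by $O\cup[\pi]_P$.

A climbing class consists of the numbers $b^a(bx+1)$, for one $a$ and all $x$ in one source class. Such a number determines $a$ and $x$, so the climbing classes are disjoint. The routing classes are disjoint by item 2 of Lemma 10. Thus Lemma 9 applies to both tables. The program is:

1. Set $x:=bx+1$.
2. While the climbing label of $x$ is *up*, multiply $x$ by $b$.
3. While the routing label of $x$ is a move, perform that move.
4. Divide $x$ by $b$ as long as possible, and output $(x-1)/b$.

The union of the source classes is $\operatorname{dom}g$. On any other input, the first lookup diverges.

Consider an input $n+w$ in a source class, with $w\in N\mathbb N$. After step 2 the register holds $b^iu+b^{i+1}w$. Since $Pb^{|\pi|}$ divides $w$, the shift $\pi+b^{i+1}w$ is defined, and each of its points is congruent modulo $P$ to the corresponding point of $\pi$. Step 3 therefore follows this shift to its end,
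$$b^jv+\lambda b^{j-i}\cdot b^{i+1}w=b^j\big(b(m+\lambda w)+1\big).$$
Step 4 outputs $m+\lambda w$, which is correct by (3). ∎

## 6 Table lookup: Proof of Lemma 9

Fact 6 lets us compute freely on the exponent $u$ in $B\rho^u$, but gives no access to $B$. We move information from $B$ into $u$ by searching for a discrete logarithm. The precision of the search is recorded in $B$ itself.

**Constants.** Take distinct odd primes $p,p'$ not dividing $b$, and put $\rho=1+b^2pp'$. Take distinct primes $\rho',\rho''$ not dividing $bpp'\rho$, and put $E=p'\rho\rho'\rho''$.

The lifting-the-exponent lemma gives
$$\mathrm{val}_\ell(\rho^u-1)=\mathrm{val}_\ell(\rho-1)+\mathrm{val}_\ell(u)\qquad\text{for }u\ge1\text{ and primes }\ell\mid bpp'. \tag{4}$$
It applies to $\ell=2$ as well, since then $4\mid\rho-1$. By (4), for $K\ge1$ the order of $\rho$ modulo $b^{K+1}$ is $b^{K-1}$. So $\rho$ generates the group of residues modulo $b^{K+1}$ that are $1$ modulo $b^2$.

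For the input $x$ and $K\ge1$, define
$$A_K=(pp')^K(pp'x+1),\qquad B_K=1+b^2EA_K .$$
Then $B_K$ is coprime to $bpp'\rho\rho'\rho''$, and
$$\mathrm{val}_p(B_K-1)=K,\qquad \mathrm{val}_{p'}(B_K-1)=K+1. \tag{5}$$
Since $Epp'$ is coprime to $b$, the value $x\bmod b^{K-1}$ is computable from $K$ and $B_K\bmod b^{K+1}$.

**Claim 11.** *For $c\in\{p',b\}$ there is a register program $T_c$ that, started with a positive multiple $z$ of $\rho$, decides whether $c^{\,\mathrm{val}_p(z-1)+1}$ divides $z-1$, and halts with $z$ in the register.*

*Proof.* The program is:

1. Subtract $1$.
2. While $pc$ divides the register, divide by $pc$ and multiply by $\rho$.
3. Record as the answer whether $c$ divides the register.
4. While $\rho$ divides the register, divide by $\rho$ and multiply by $pc$.
5. Add $1$.

Let $y=z-1\ge1$. The numbers $p,c,\rho$ are pairwise coprime. So step 2 runs $j$ times, where $j$ is maximal with $(pc)^j\mid y$, and the answer is positive exactly when $c^{j+1}\mid y$. In that case maximality forces $j=\mathrm{val}_p(y)$. Conversely, if $c^{\,\mathrm{val}_p(y)+1}\mid y$, then $j=\mathrm{val}_p(y)$ and the answer is positive. Since $\rho\nmid y$, step 4 runs exactly $j$ times and restores $y$. ∎

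The lookup program computes $A_1$ and performs rounds $K=1,2,\dots$. Round $K$ begins by turning $A_K$ into $B_K$. It then works with values $z=B_K\rho^u$, changing $u$ by Fact 6. In the searches below, each value of $u$ is a computable function of the previous one. We use the identity
$$z-1=B_K(\rho^u-1)+(B_K-1). \tag{6}$$

**Finding $K$.** Try $u=(pp')^h$ for $h=0,1,2,\dots$, until $T_{p'}$ answers positively. By (4), the first summand of (6) has valuation $h+1$ at both $p$ and $p'$. By (5):

- if $h<K$, then $\mathrm{val}_{p'}(z-1)=h+1\le\mathrm{val}_p(z-1)$, and the answer is negative;
- if $h=K$, then $\mathrm{val}_p(z-1)=K<\mathrm{val}_{p'}(z-1)$, and the answer is positive.

The search ends with $u=(pp')^K$.

**Finding the digits.** Next try $u=p^K(ps+1)$ for $s=0,1,2,\dots$, until $T_b$ answers positively. For these $u$ we have $\mathrm{val}_p(z-1)=K$, so $T_b$ tests whether
$$B_K\,\rho^u\equiv1\pmod{b^{K+1}}.$$
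The values $u$ run through all residues modulo $b^{K-1}$, and $B_K\equiv1\pmod{b^2}$, so the search ends. From the final $u$ alone, one can compute $K=\mathrm{val}_p(u)$, then $B_K\bmod b^{K+1}$, and then $x\bmod b^{K-1}$.

**Consulting the table.** Number the labels $1,2,\dots$. By Fact 6, replace $u$ with the result of the following algorithm. Enumerate the table for $K$ steps, and look for a class containing $x$ whose modulus divides $b^{K-1}$. Return its label, or $0$ if none is found.

Move the result into the control state by dividing out $\rho$. The register now holds $B_K$, which we turn back into $A_K$. If the result was $0$, multiply by $pp'$ and begin the next round. Otherwise divide by $pp'$ as long as possible, subtract $1$, and divide by $pp'$ once more. This restores $x$.

A label is eventually found exactly when $x$ lies in a listed class. ∎

## 7 Routing: Proof of Lemma 10

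We construct $\pi$ as a slowly turning spiral. A copy of the spiral, scaled by $b+1$, never meets it. This copy becomes a bypass around $\pi$ on the new road.

Let $\sigma$ be the given road, with points $s_0,\dots,s_r$, factors $\nu_0,\dots,\nu_r$, and endpoint $W=b^{a_0}$. Put $\nu=\min_t\nu_t$ and $S=\max_t s_t/\nu_t$. Call the nonnegative multiples of $W$ *hubs*.

To *drive* from one hub to another is to follow consecutive shifts of $\sigma$, forwards or backwards. A drive has slope $1$ and avoids $O$. Each of its points has the form $s_t+\nu_tz$, where $z$ is a hub between its endpoints, inclusive, and $\nu_t$ is the factor accumulated since the drive began.

**Two spirals.** Write $\lambda=d_1'\cdots d_h'/b^e$, where each $d'_l>1$ divides $b$. We use two parameters: a power $J\ge h$ of $b$, and an integer $i>a_0$. First $J$ and then $i$ will be taken sufficiently large. A *constant* is a quantity independent of both.

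Let $d_1,d_2,\dots$ all equal $b$, except that $d_{i+l}=d_l'$ for $1\le l\le h$. Put $g_a=d_1\cdots d_a$ and $j=i+J-h+e$. Then
$$g_i=b^i,\qquad g_{i+J}=\lambda b^j .$$
With $\delta=(v/\lambda-u)/J$, define
$$\xi_a=\begin{cases}u&\text{if }a\le i,\\ u+(a-i)\delta&\text{if }i\le a\le i+J,\\ v/\lambda&\text{if }a\ge i+J.\end{cases}$$
The denominator of $\delta$ is smooth, so for large $i$ the number $b^i\delta$ is an integer multiple of $W$. Then $g_a\xi_a$ and $g_a\xi_{a+1}$ are hubs for every $a\ge a_0$.

For $\theta\in\{1,b+1\}$, let $\gamma_\theta$ be the following infinite walk, made of *stages* $a=a_0,a_0+1,\dots$. Stage $a$ drives from $\theta g_a\xi_a$ to $\theta g_a\xi_{a+1}$. A multiplication by $d_{a+1}$ then leads to the start of stage $a+1$. Both walks avoid $O$.

Give a visit to the point $x=s_t+\nu_tz$ in stage $a$ the *scale* $\nu_tg_a$. The slope of the subwalk between two visits is the ratio of their scales. Write $x=\theta\,\nu_tg_a\,y$. Since $z/(\theta g_a)$ lies between $\xi_a$ and $\xi_{a+1}$, and $g_a\ge2^a$, we have
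$$\min(u,v/\lambda)\le y\le\max(u,v/\lambda)+S,\qquad |y-\xi_a|\le|\delta|+S\,2^{-a}. \tag{7}$$

**Claim 12.** *Let $J$ and $i$ be sufficiently large. Suppose a visit of $\gamma_1$ in a stage $a\ge i$ and a visit of $\gamma_\theta$ are at the same point. Then $\theta=1$, and the two visits have the same scale.*

*Proof.* Marking the second visit by primes, we have
$$\nu_tg_ay=\theta\,\nu_{t'}g_{a'}y'.$$
By (7), the ratio $g_a/g_{a'}$ lies between two positive constants. Every $d_l$ is at least $2$, so $|a-a'|\le\Delta$ for a constant $\Delta$. Hence the ratio of scales
$$\tau=\frac{\nu_tg_a}{\nu_{t'}g_{a'}}$$
belongs to a finite set independent of $J$ and $i$, and so does $\tau/\theta=y'/y$.

On the other hand, (7) gives
$$|y'-y|\le(\Delta+2)|\delta|+2S\,2^{\Delta-i},$$
and $y$ is bounded below by a positive constant. For large $J$ and $i$, the ratio $y'/y$ is therefore closer to $1$ than every element of the finite set other than $1$. Thus $\tau=\theta$.

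Finally, $\tau$ is a quotient of smooth numbers and $b+1$ is not. So $\tau=\theta=1$. ∎

**The walk $\pi$.** Take the part of $\gamma_1$ from the start of stage $i$ to the start of stage $i+J$. It leads from $b^iu$ to $b^jv$, with slope $g_{i+J}/g_i=\lambda b^{j-i}$.

By Claim 12, each of its closed subwalks has slope $1$. Deleting one leaves the factors of all remaining visits unchanged. We can therefore delete closed subwalks until no point repeats. The result is $\pi$. It satisfies item 1 and avoids $O$.

By (7), all points of $\pi$ are at least $\nu\, b^i\min(u,v/\lambda)$. Take $i$ so large that they exceed all points of the drive from $0$ to $(b+1)Wu$. In particular, they exceed every $s_t$. This fixes $J$ and $i$.

**The bypass.** Drive from $0$ to $(b+1)Wu$, which is the start of $\gamma_{b+1}$. Then follow $\gamma_{b+1}$ to a hub $L$ such that $\nu L$ exceeds all points of $\pi$. This walk avoids $O$. It also avoids the points of $\pi$, by the choice of $i$ and Claim 12.

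Multiplications and divisions fix the point $0$. By prepending such moves, we make the slope of this walk equal to $1$ without adding new points. Call the resulting walk $\beta$.

**The new road.** Let $D$ be a power of $b$ that is divisible by $W$ and by a period of $O$, and that exceeds all points of $\beta$ and $\pi$. Put
$$W'=D\,b^{|\beta|},\qquad P=W'b^{r}.$$
Item 2 holds because the points of $\pi$ are distinct, smaller than $P$ and outside $O$, and $P$ is a period of $O$.

Let $\sigma'$ be $\beta$ followed by the drive from $L$ to $W'$. It leads from $0$ to $W'$ and has slope $1$. For item 3, we check that for every $w\in W'\mathbb N$, the shift $\sigma'+w$ is defined and avoids $O\cup[\pi]_P$.

The first part of this shift is $\beta+w$. It is defined, and its points are congruent modulo $D$ to those of $\beta$. Hence it avoids $O$ and $[\pi]_D$, and the latter set contains $[\pi]_P$.

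The second part consists of the shifts $\sigma+(z+w)$, for hubs $z$ with $L\le z<W'$. They are defined and avoid $O$. Suppose that
$$s_t+\nu_t(z+w)\equiv x\pmod P$$
for a point $x$ of $\pi$. Both $w$ and $P/\nu_t$ are integer multiples of $W'$, so dividing by $\nu_t$ gives
$$z-\frac{x-s_t}{\nu_t}\in W'\mathbb Z .$$
This is impossible, because
$$0\le\frac{x-s_t}{\nu_t}<L\le z<W'.$$
Thus $\sigma'$ is a road around $O\cup[\pi]_P$. ∎

## 8 Consequences

**Proof of Corollary 3.** No output rule is true of a characteristic function, since $M'\ge1$. A reduction rule is exactly condition (1). Now apply Theorem 1. ∎

**Proof of Corollary 4.** *Item 1.* Let $\mathrm{enc}$ be self-delimiting, and hard-wire the finitely many exceptional codewords. Two residue classes modulo powers of $b$ are nested or disjoint, so the classes of the remaining codewords are disjoint. Apply Lemma 8 to the rays
$$\big(\mathrm{enc}(n),\,b^{K(n)},\,f(n),\,1\big)$$
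for all non-exceptional $n\in\operatorname{dom}f$.

Conversely, let $\mathrm{enc}$ be universal. Then some deterministic 2-CM computes a function $F$ with $F(x)=x^2$ for every codeword $x$. Apply Theorem 1 to $F$. A reduction at $x$ implies $F(x)\in F(C)$, which holds for only finitely many codewords.

For every other codeword $x$ we effectively find an output rule $F(x+Mk)=x^2+M'k$. If $x+Mk$ is a codeword and $k\ge1$, then $M'=2xM+M^2k$, so $Mk\le M'$. Take a power of $b$ divisible by $M$ and larger than $x$ and $M'$. Modulo this power, no other codeword is congruent to $x$.

*Item 2.* The encoding $n\mapsto2^n$ is self-delimiting, with $b=2$ and $K(n)=n+1$.

*Item 3.* Choose $s\ge2$ with $2^{1-s}\le\varepsilon$. Let $U$ consist of the numbers not of the form $n+2^{n+s}k$ with $n\ge0$ and $k\ge1$. This set is decidable, and it misses at most
$$\sum_{n\ge0}X\,2^{-n-s}\le\varepsilon X$$
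numbers up to $X$. Each $n\in U$ is the only element of $U$ in its class modulo $2^{n+s}$. So the increasing enumeration $\mathrm{enc}$ of $U$ is self-delimiting, and we apply item 1 to the function $n\mapsto f(\mathrm{enc}(n))$.

For the last assertion, suppose a deterministic 2-CM outputs $2^x$ on infinitely many inputs $x$. Its function then has infinite range, so Theorem 1 gives a true output rule. Along that progression the function is affine, and agrees with $2^x$ at most twice. The inputs on which it outputs $2^x$ therefore cannot have density $1$. ∎

**Proof of Corollary 5.** Consider finitely many automatic sets. Each is recognized by a deterministic automaton that reads digits in its own base, least significant first, and tolerates leading zeros. Let $b$ be the product of the bases, and let $\omega$ be the factorial of the largest number of states.

Pad $n$ to $K$ digits in each base, where $K\ge n+\omega$ is a multiple of $\omega$. The tuple of states reached does not depend on $K$. Call it the *type* of $n$.

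In any one of the bases, say $d$, the expansion of $n+b^Kk$ consists of the $K$ digits of $n$ followed by the expansion of $(b/d)^Kk$. Hence numbers $n,m$ of equal type satisfy (1) with $M=M'=b^K$, for every Boolean combination of the sets and any $K$ suitable for both. Types are computable and finite in number, so Corollary 3 applies.

For the second statement, consider numbers $x$ with at least two ones in binary. Let $\alpha(x)<\alpha'(x)$ be the positions of the two lowest ones. Let $A_1$ consist of those $x$ for which $\alpha'(x)-\alpha(x)$ is a square, and $A_2$ of those for which $\alpha'(x)$ is a square.

Both sets satisfy Corollary 3 with $b=2$:

- If $n$ has at least two ones, membership is constant on $n+2^n\mathbb N$, so two representatives cover all such $n$.
- For $A_1$, the number $2^a+2^{a+1}k$ behaves like $1+2k$.
- For $A_2$, the number $2^a+2^{a+1}k$ behaves like $1+2^{a+1}k$.
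- The number $0$ represents itself.

Now consider $A_1\cup A_2$ and any base. For $a\ge1$, let $T_a=\{l^2,\ l^2+a\mid l\in\mathbb N\}$. For fixed $M$ and large $t$,
$$2^a+M2^t\in A_1\cup A_2\iff t+\mathrm{val}_2(M)\in T_a .$$
So $2^a\sim2^{a'}$ implies that $T_a$ and $T_{a'}$ agree up to a translation and finitely many elements. But $a$ is the only gap that occurs infinitely often between consecutive elements of $T_a$. Hence $a=a'$, and $\sim$ has infinite index. By Corollary 3, no deterministic 2-CM decides $A_1\cup A_2$. ∎
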